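\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\indic}{\mathbb I}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\smallskip\underline{\textit{#1}}}

\title[Feller's test and strict local martingales]{On Feller's test and multidimensional\\ strict local martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

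\begin{abstract}
We determine which lower bounds on the covariance of a positive $d$-dimensional local martingale force it to be a strict local martingale. The criterion is deterministic: for some choice of num\'eraire, a first order differential inequality for the logarithmic exchange rates has no global solution. In dimension one this gives the integral tests of Feller and of Delbaen and Shirakawa. When global solutions exist for every num\'eraire, some smooth elliptic diffusion obeys the bound and is a martingale. The test is exact under a doubling condition, and exact up to an arbitrarily small displacement of the state without it. It decides when a volatility bound forces multiple solutions of the associated BSDE and PDE. It also characterizes the volatility bounds which produce relative arbitrage, and gives, up to a constant, the time needed to outperform an asset by a given factor.
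\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Consider a continuous local martingale $X=(X^1,\dots,X^d)$ with values in $O:=(0,\infty)^d$. A component of $X$ which is not a martingale is called a \emph{strict local martingale}; in financial language, that asset has a bubble. When $dX_t=\sigma(X_t)\,dB_t$, this distinction governs uniqueness for
\begin{equation}\label{bsde}\tag{BSDE}
Y_t=g(X_T)+\int_t^T f(s,X_s,Y_s)\,ds-\int_t^T Z_s\,dB_s
\end{equation}
and for the semilinear equation
\begin{equation}\label{pde}\tag{PDE}
-\partial_tu-\tfrac12 Tr(\sigma\sigma'\nabla^2u)-f(t,x,u)=0 \ \text{ on } [0,T)\times O,\qquad u(T,\cdot)=g.
\end{equation}
Xing \cite{Xing} proved that, for call-type payoffs $g$, both equations have several solutions when $X$ is a strict local martingale, and that \eqref{pde} has at most one solution of linear growth when a suitable Lyapunov function exists. To use these results one must be able to tell from the coefficients which case occurs.

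For $d=1$ this is settled. By Feller's test, $X$ stays positive if and only if $\int_0^1 x/\sigma^2(x)\,dx=\infty$. By Delbaen and Shirakawa \cite{DS}, it is then a martingale if and only if $\int_1^\infty x/\sigma^2(x)\,dx=\infty$. See \cite{BX10} for the resulting uniqueness theorem. These tests are monotone in $|\sigma|$. They describe a single diffusion, and they also say how much volatility makes a bubble unavoidable.

In higher dimension these are different questions. Take Sin's model \cite{Sin}
\[
dX^1_t=X^1_tX^2_t\,dB^1_t,\qquad dX^2_t=X^2_t\big(\rho\,dB^1_t+\sqrt{1-\rho^2}\,dB^2_t\big),\qquad 0<|\rho|<1,
\]
in which $X^1$ is a strict local martingale exactly when $\rho>0$. The covariance matrices for $\rho$ and $-\rho$ are within a constant factor of each other, and a constant factor is only a change of the unit of time. Hence adding volatility can \emph{remove} a bubble. We therefore ask:
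\begin{center}
\emph{Which lower bounds on the covariance of $X$ force a strict local martingale?}
\end{center}

Let us review what is known. For a single diffusion, exact criteria exist when the problem reduces to a scalar one, as in one-factor models \cite{MU,BKX} and radial models \cite{CG}. Bayraktar and Xing \cite{BX26} recently obtained exact criteria from the Fichera drift under boundary regularity hypotheses, and for several coupled families; see also \cite{FK10}. Otherwise one looks for a Lyapunov function, following Khasminskii \cite{Kha}. When the covariance is only known to lie in a state-dependent set, D.~Fernholz and Karatzas \cite{FK11} relate the problem to non-uniqueness for a fully nonlinear parabolic equation.

The same question is central in stochastic portfolio theory, where strict local martingales correspond to arbitrage relative to the market. E.\,R.~Fernholz and Karatzas \cite{FK05} showed that an excess growth rate bounded away from zero yields such an arbitrage. Fernholz, Karatzas and Ruf \cite{FKR} open their paper by noting that neither the level of volatility required for relative arbitrage, nor the time it takes, has been fully determined. Sharp horizons were later characterized for a trace bound by Larsson and Ruf \cite{LR} and for eigenvalue bounds by Lai, Shkolnikov and Soner \cite{LSS}. These works treat particular bounds. We know of no earlier test which covers general ones.

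\vspace{0.2cm}
{\bf Our work:} Add cash as a zeroth asset. Use each of the $d+1$ assets in turn as num\'eraire, write the dynamics of the logarithmic exchange rates, and delete the noise. The volatility bound becomes a differential inequality. Theorem \ref{thm: regular} shows that a positive martingale can obey the bound if and only if all $d+1$ inequalities have global solutions, and it identifies the components which are forced to be strict. The bound need not be convex, elliptic or radial, and the processes need not be Markovian. Theorem \ref{thm: general} removes the doubling condition used there. For a single process with monotone exchange rate volatilities, the test is exact by Theorem \ref{thm: monotone}. Corollary \ref{cor: pde} gives the consequences for \eqref{bsde} and \eqref{pde}. Theorem \ref{thm: arbitrage} answers the first question of \cite{FKR} for doubling bounds, and gives a two-sided estimate for the time needed to outperform an asset.
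\vspace{0.2cm}

The main new step is that the lifetime of the first order problem, once truncated and convolved with a slowly decaying kernel, becomes a concave function satisfying the second order inequality for all admissible covariances at once. For the converse, we use the freedom to add volatility to steer a martingale along a deterministic curve. Several other ingredients are classical. These are the change of num\'eraire (see \cite{CFR}), functionally generated strategies \cite{Fer,KR}, thickening the coefficients before mollifying \cite{Kry}, and passing to a Markov process by averaging against an occupation measure \cite{Gyo,KS}. Scalar comparisons between explosion of an SDE and of an ODE can be found in \cite{LPV}.

Section \ref{sec: main} contains the results and examples. Section \ref{sec: hedge} treats finite lifetimes and Section \ref{sec: mart} infinite ones. The proofs are completed in Section \ref{sec: proofs}.

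\section{Main results}\label{sec: main}

\subsection{Notation and definitions}

We put $x_0:=1$ for $x\in O$, and $X^0:=1$. Inequalities between vectors, strict or not, hold in every coordinate, and $\one:=(1,\dots,1)$. Let $\mathbb S_+$ be the set of positive semidefinite $d\times d$ matrices, ordered by $\succeq$. For $c\in\mathbb S_+$ put $c_{0l}=c_{l0}:=0$ and
\[
v_{jl}(c):=c_{jj}-2c_{jl}+c_{ll},\qquad 0\le j,l\le d.
\]
If $c$ is the covariance rate of $\log X$, then $v_{jl}(c)$ is the variance rate of $\log(X^j/X^l)$.

A \emph{volatility bound} is a family of sets $\A(x)\subset\mathbb S_+$, $x\in O$, such that
\begin{align}
&c\in\A(x)\text{ and }c'\succeq c\ \text{ imply }\ c'\in\A(x),\tag{H1}\\
&\lambda(x)I\in\A(x)\ \text{ for some continuous function }\lambda:O\to(0,\infty).\tag{H2}
\end{align}

\begin{defn}
A \emph{price process} is a continuous $O$-valued semimartingale $X$, on any filtered probability space, with deterministic $X_0$ and $d\langle\log X^j,\log X^l\rangle_t=(c_t)_{jl}\,dt$. It is an \emph{$\A$-market} if $c_t\in\A(X_t)$ for almost every $(t,\omega)$. An \emph{$\A$-model} is an $\A$-market which is a local martingale. An \emph{$\A$-diffusion} is an equation $dX_t=\sigma(X_t)\,dB_t$, with $\sigma$ locally Lipschitz and invertible on $O$, whose solution from every $x\in O$ stays in $O$ for all time and is an $\A$-model.
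\end{defn}

In an $\A$-diffusion, $X^i$ is either a martingale from every starting point, or a strict local martingale on every horizon from every starting point. Indeed, $x_i-\E_x[X^i_t]$ is a nonnegative classical solution of the Kolmogorov equation. If it vanishes at one point with $t>0$, it vanishes on $[0,t]\times O$ by the strong maximum principle, and then for all times by the Markov property.

For $i\in\{0,\dots,d\}$, \emph{chart $i$} is the system of coordinates
\[
y=y^i(x):=\big(\log(x_i/x_j)\big)_{j\ne i}\in\R^d .
\]
Thus $y=A_i\log x$ for a matrix $A_i$ with determinant $\pm1$. When a chart is fixed, we identify $x$ with $y$, and $c$ with $q:=A_icA_i'$. Note that $q_{jj}=v_{ij}(c)$. We say that $c$ is \emph{diagonal in chart $i$} if $q$ is diagonal. We often use
\begin{equation}\label{eq: diag}
q\preceq d\,\diag(q_{jj}),\qquad q\in\mathbb S_+ .
\end{equation}

For a vector $z=(z_j)_{j\neq i}$ put $z_i:=0$ and $\|z\|:=\max_{j,l}|z_j-z_l|$. The distance $\varrho(x,x'):=\|y^i(x)-y^i(x')\|$ does not depend on $i$. Define the thickened bounds
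\[
\A^0:=\A,\qquad \A^\delta(x):=\bigcup_{\varrho(x,x')<\delta}\A(x')\quad\text{for }\delta>0 .
\]

With $X^i$ as num\'eraire, the ratios $X^j/X^i$ are local martingales, so $\log(X^i/X^j)$ has drift $\frac12v_{ij}(c_t)$. Deleting the noise leads to the following definition.

\begin{defn}
An \emph{$(i,\delta)$-path} is a continuous piecewise linear curve $\gamma:[0,L]\to\R^d$ in chart $i$ such that, except at corners,
\begin{equation}\label{eq: path}
\dot\gamma_j(t)>\tfrac12v_{ij}(c)\ \text{ for all }j\ne i,\quad\text{for some }c\in\A^\delta(\gamma(t)).
\end{equation}
The \emph{lifetime} $\ell_i^\delta(x)\in(0,\infty]$ is the supremum of the durations $L$ of the $(i,\delta)$-paths with $\gamma(0)>y^i(x)$. We write $\ell_i:=\ell_i^0$.
\end{defn}

By (H2), the segment from $y$ to any $y'>y$ is an $(i,\delta)$-path when run fast enough. So a path can always be extended backwards to start exactly at $y^i(x)$. In chart $i$, the function $\ell_i^\delta$ is lower semicontinuous and nonincreasing in each variable.

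We call $\A$ \emph{doubling} if there is a constant $K\ge2$ with the following property:
\begin{equation}\tag{H3}
\begin{array}{l}
\text{if }c\in\A(x)\text{ and }\varrho(x,x')\le1,\text{ then some }c'\in\A(x')\text{ satisfies}\\
v_{jl}(c')\le K\,v_{jl}(c)\ \text{ for all }0\le j,l\le d .
\end{array}
\end{equation}
This allows the volatilities to vary like arbitrary powers of the prices. Translating a path and running it $K$ times faster gives
\begin{equation}\label{eq: harnack}
\ell_i(x')\le K\ell_i(x)\ \text{ if }\varrho(x,x')\le1,\qquad\text{and}\qquad \ell_i\le\ell_i^1\le K\ell_i .
\end{equation}
In particular, under (H3) each $\ell_i$ is either finite everywhere or infinite everywhere. Applying (H3) $n$ times and using \eqref{eq: diag}, we also get, for integers $n\geq 1$,
\begin{equation}\label{eq: unthicken}
c\in\A^n(x)\text{ is diagonal in some chart}\quad\Longrightarrow\quad dK^nc\in\A(x).
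\end{equation}

\subsection{The test}

Here is our first main result.

\begin{thm}[Doubling bounds]\label{thm: regular}
Let (H1)--(H3) hold.
\begin{enumerate}
\item[(i)] An $\A$-model exists if and only if $\ell_0=\infty$.
\item[(ii)] If $\ell_i<\infty$, then $X^i$ is a strict local martingale in every $\A$-model. More precisely, there are $C,\alpha>0$, depending only on $d$ and $K$, such that every $\A$-model started at $x$ satisfies
\[
\E[X^i_t]\le C\,x_i\,\big(\ell_i(x)/t\big)^\alpha,\qquad t>0 .
\]
\item[(iii)] If $\ell_0=\infty$, there is an $\A$-diffusion with smooth coefficient in which $X^i$ is a martingale for every $i$ such that $\ell_i=\infty$.
\end{enumerate}
In particular, a positive martingale can obey the bound if and only if $\ell_0=\dots=\ell_d=\infty$.
\end{thm}

Without any regularity in $x$, the test remains exact up to an arbitrarily small thickening.

\begin{thm}[Arbitrary bounds]\label{thm: general}
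Let (H1) and (H2) hold.
\begin{enumerate}
\item[(i)] Suppose that $\ell_i^\delta(x)<\infty$ for some $\delta>0$ and some $x$. Then there is a nonempty open set of starting points from which $X^i$ is a strict local martingale in every $\A$-model. For $i=0$ this means that no $\A$-model starts there.
\item[(ii)] Let $\delta\ge0$ and $0\in\mathcal I\subset\{0,\dots,d\}$. Suppose that $\ell_i^\delta\equiv\infty$ for $i\in\mathcal I$. Then for every $\delta'>\delta$ there is an $\A^{\delta'}$-diffusion with smooth coefficient in which $X^i$ is a martingale for all $i\in\mathcal I$.
\end{enumerate}
Consequently, there is a martingale $\A^\delta$-diffusion for every $\delta>0$ if and only if $\ell^\delta_i\equiv\infty$ for all $i$ and all $\delta>0$.
\end{thm}

For a single process, the test is exact when the exchange rate volatilities are monotone. No assumption is made on the correlations.

\begin{thm}[Monotone volatilities]\label{thm: monotone}
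Fix $i\ge1$. Let $b:\R^d\to(0,\infty)^d$ be locally Lipschitz and nondecreasing in each variable. Let the price process $X$ be a local martingale such that, for some constant $K$,
\[
K^{-1}b_j(y^i(X_t))\le v_{ij}(c_t)\le K\,b_j(y^i(X_t)),\qquad j\ne i .
\]
Then $X^i$ is a martingale if and only if the solutions of $\dot y=b(y)$ do not blow up.
\end{thm}

The following examples show how the lifetimes are computed. We write $\mu_j:=x_j/\sum_{l=0}^dx_l$ for the market weights, and $\asymp$ for equality up to constant factors.

\begin{exa}[One dimension]
Let $d=1$ and $\A(x)=[\sigma^2(x)/x^2,\infty)$, with $\sigma$ continuous and positive. Then
\[
\ell_0(x)=2\int_0^x\frac{u\,du}{\sigma^2(u)},\qquad \ell_1(x)=2\int_x^\infty\frac{u\,du}{\sigma^2(u)} .
\]
These are the integrals of Feller and of Delbaen and Shirakawa.
\end{exa}

\begin{exa}[Generalized variance]
Consider the bound $\det c\ge w(x)$. Here $w>0$ is continuous, and $w(x')\asymp w(x)$ when $\varrho(x,x')\le1$. Since $\det q=\det c$, Hadamard's inequality turns \eqref{eq: path} into $\prod_j(2\dot\gamma_j)>w(\gamma)$. Hence
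\[
\ell_i(x)=2\sup_\gamma\int\Big(\frac{\prod_{j\ne i}\dot\gamma_j}{w(\gamma)}\Big)^{1/d}dt,
\]
where $\gamma$ runs over the increasing curves starting above $y^i(x)$. For $d=2$, this is the length of timelike curves in the Lorentzian metric $4\,dy\,dy'/w$, with $(y,y')$ the two coordinates of the chart. The test is then a timelike completeness condition.

For instance, let $w=\prod_{j=0}^d(1+|\log\mu_j|)^{\beta_j}$. On $\{y\ge0\}$ we have $w\asymp\prod_{j\ne i}(1+y_j)^{\beta_j}$. H\"older's inequality and its equality case show that $\ell_i<\infty$ if and only if $\beta_j>1$ for all $j\ne i$.
\end{exa}

\begin{exa}[Excess growth]
The excess growth rate of the market is $e(x,c):=\frac14\sum_{j,l}\mu_j\mu_lv_{jl}(c)$. Consider the bound
\[
e(x,c)\ge h(1-\max_j\mu_j),
\]
where $h>0$ is continuous on $(0,1]$ and $h(r')\asymp h(r)$ for $r/2\le r'\le r$. In chart $i$ put $r:=\sum_{j\neq i}e^{-y_j}$. On $\{r\le1\}$ we have $1-\max_j\mu_j\asymp r$ and $e(x,c)\le\frac12\sum_je^{-y_j}q_{jj}$. The two sides of the last inequality are comparable for diagonal $q$. So, up to constants, \eqref{eq: path} reads $-\dot r\ge h(r)$. Therefore the lifetimes are finite if and only if
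\[
\int_0^1\frac{dr}{h(r)}<\infty .
\]
Constant $h$ is the condition of \cite{FK05}.
\end{exa}

\begin{exa}[Power volatilities]
Consider the bound $c\succeq c^0(x)$, where every $v_{jl}(c^0(x))$ is comparable to a finite sum of monomials in $x$ with real exponents. Then (H3) holds. In chart $i$, up to constants, \eqref{eq: path} reads
\begin{equation}\label{eq: power}
\dot\gamma_j\ge\sum_{a\in E_j}e^{a\cdot\gamma},\qquad j\ne i,
\end{equation}
for finite nonempty sets $E_j\subset\R^d$. Put $E_J:=\bigcup_{j\in J}E_j$. We claim that \emph{$\ell_i<\infty$ if and only if, for some nonempty $J$, a convex combination $\bar a$ of $E_J$ is positive on $J$ and zero off $J$.} So the test reduces to linear programming.

If $\bar a$ exists, then $\frac{d}{dt}(\bar a\cdot\gamma)\ge(\min_J\bar a_j)\,e^{\bar a\cdot\gamma}$, which bounds the duration. Suppose that no such $\bar a$ exists. We construct, by induction on $|J|$, a global $C^1$ curve which satisfies \eqref{eq: power} for $j\in J$. The case $J=\emptyset$ is trivial. For $J\ne\emptyset$, Motzkin's transposition theorem gives $w\in\R^d$ which is nonnegative and not identically zero on $J$, with $a\cdot w\le0$ for $a\in E_J$. Let $\eta$ be a curve for the smaller set $\{j\in J:w_j=0\}$. Then $\eta(t)+s(t)w$ is a curve for $J$ when $s\ge0$ increases fast enough.
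\end{exa}

\begin{exa}[A coupled diffusion]
Let $\beta_1,\beta_2>0$ and $X^2=X^1V$, where
\[
dX^1=X^1\big(1+\log^+(1/V)\big)^{\beta_1/2}dB^1,\qquad dV=V\big(1+\log^+X^1\big)^{\beta_2/2}dB^2 .
\]
The paths of $X^1$ are bounded, so $\log V$ does not explode, and then neither does $\log X^1$. In chart $1$, the ODE of Theorem \ref{thm: monotone} is $\dot y_0=(1+y_2^+)^{\beta_1}$, $\dot y_2=(1+y_0^+)^{\beta_2}$. Along its solutions $y_0^{\beta_2+1}\asymp y_2^{\beta_1+1}$ eventually. Hence $X^1$ is a martingale if and only if $\beta_1\beta_2\le1$.
\end{exa}

\subsection{Uniqueness of solutions and relative arbitrage}

In \eqref{bsde} and \eqref{pde}, take $g(x)=(x_1+\dots+x_d-K_0)^+$ with $K_0\ge0$. Let $f:[0,T]\times[0,\infty)^d\times\R\to[0,\infty)$ be continuous and uniformly Lipschitz in its last variable, with $f(t,x,0)\le C(1+|x|)$. Viscosity solutions are understood as in \cite{Xing}.

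\begin{cor}\label{cor: pde}
Let (H1)--(H3) hold, and let $\ell_0=\infty$.
\begin{enumerate}
\item[(i)] Suppose that $\ell_i<\infty$ for some $i$. Then for every $\A$-diffusion and every $T>0$, \eqref{bsde} has a solution of class D and a larger one which is not of class D. Moreover \eqref{pde} has at least two nonnegative viscosity solutions of at most linear growth.
\item[(ii)] Otherwise there is an $\A$-diffusion with smooth coefficient for which \eqref{pde} has at most one such solution.
\end{enumerate}
\end{cor}

We now allow arbitrary drifts. Strategies trade $X^0,\dots,X^d$, are self-financing, and have nonnegative wealth. The market portfolio holds one share of each asset. A \emph{relative arbitrage} on $[0,T]$ starts with the same capital as the market portfolio, ends with at least as much, and ends with more with positive probability. It is \emph{strong} if it ends with more almost surely.

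\begin{thm}[Adequate volatility]\label{thm: arbitrage}
Let (H1)--(H3) hold. Every $\A$-market admits a relative arbitrage on some horizon if and only if $\ell_i<\infty$ for some $i\in\{0,\dots,d\}$. For such an $i$ and every $M>1$, there is $C=C(d,K,M)$ such that the following hold for all $x\in O$.
\begin{enumerate}
\item[(i)] A long-only trading rule, the same in all $\A$-markets started at $x$, turns one share of asset $i$ into at least $M$ shares at time $C\ell_i(x)$. It is generated by a smooth concave function until a stopping time, and holds asset $i$ afterwards.
\item[(ii)] There is an $\A$-market started at $x$ in which no strategy achieves this almost surely at any time $t\le\ell_i(x)/C$.
\end{enumerate}
\end{thm}

\begin{rem}
By (i), if a doubling bound forces relative arbitrage by any means, then it forces a strong relative arbitrage by a long-only functionally generated rule.

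Two questions are not decided here. We do not characterize the bounds which force arbitrage on \emph{every} horizon; by \cite{FKR}, finiteness of the lifetimes is not enough. We also do not give a test for an arbitrary single diffusion. Outside Theorem \ref{thm: monotone}, infinite lifetimes only say that \emph{some} model is a martingale.
\end{rem}

\section{Construction of a hedge from a finite lifetime}\label{sec: hedge}

Fix a chart $i$. Let us first explain the idea. The lifetime decreases at unit rate along paths, which is a first order inequality. To use It\^o's formula, we need a second order inequality for
\[
\cL_qU:=\frac12\sum_{j}q_{jj}\,\partial_jU+\frac12\sum_{j,l}q_{jl}\,\partial_{jl}U,
\]
and we need it for matrices $q$ of any size and shape. The lifetime has no reason to satisfy one. However it is monotone, and convolution with a flat kernel makes the second derivatives of a monotone function small compared with its first derivatives.

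Put $\epsilon:=1/(2d)$, and let $k$ be the probability density on $\R^d$ proportional to $\prod_j\exp(-\epsilon\sqrt{1+z_j^2})$. Then $|\partial_lk|\le\epsilon k$, and every derivative of $k$ is bounded by a multiple of $k$.

\begin{lem}\label{lem: smooth}
Let $W:\R^d\to[0,1]$ be Borel and nonincreasing in each variable. Put $U:=W*k$ and $p:=-\nabla U$. Then $U$ is smooth, $0\le p_j\le\epsilon U$, and
\[
\cL_qU\le-\frac14\sum_jq_{jj}\,p_j\qquad\text{for all }q\in\mathbb S_+ .
\]
\end{lem}

\begin{proof}
If $F\ge0$ is bounded, then $|\partial_l(F*k)|\le\epsilon\,F*k$. Taking $F=W$ gives $p_j\le\epsilon U$. Next take $F=(W-W(\cdot+he_j))/h\ge0$ and let $h\downarrow0$. This gives $p_j\ge0$ and $|\partial_{jl}U|\le\epsilon p_j$. Since the Hessian is symmetric, $|\partial_{jl}U|\le\epsilon\sqrt{p_jp_l}$. Using $|q_{jl}|\le\sqrt{q_{jj}q_{ll}}$, we obtain
\[
\sum_{j,l}q_{jl}\,\partial_{jl}U\le\epsilon\Big(\sum_j\sqrt{q_{jj}p_j}\Big)^2\le\frac12\sum_jq_{jj}p_j . \qedhere
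\]
\end{proof}

Fix $\delta>0$ and define
\[
a:=\int_{\{\|z\|<\delta/2\}}k(z)\,dz,\qquad\theta:=\int_{\{z\ge\delta\one\}}k(z)\,dz .
\]
Both belong to $(0,1)$ and depend only on $d$ and $\delta$.

\begin{prop}\label{prop: hedge}
Let (H1) and (H2) hold, let $t>0$, and define in chart $i$
\[
\pi(t,y):=\frac1\theta\int\min\Big\{1,\frac{2\,\ell^\delta_i(y-z)}{at}\Big\}\,k(z)\,dz .
\]
There is a long-only trading rule which, in every $\A$-market started at $x$, has initial capital $x_i\,\pi(t,y^i(x))$ and wealth at least $X^i_t$ at time $t$. Consequently, every $\A$-model started at $x$ satisfies
\begin{equation}\label{eq: mean}
\E[X^i_t]\le x_i\,\pi(t,y^i(x)) .
\end{equation}
\end{prop}

\begin{proof}
Write $\ell:=\ell_i^\delta$ and $\Lambda:=at/2$. Apply Lemma \ref{lem: smooth} to $W:=\min\{1,\ell/\Lambda\}$, so that $U=\theta\,\pi(t,\cdot)$.

\step{Step 1: Dynamic programming.} Let $q\in\A(y)$, and let $w\in\R^d$ satisfy $w_j>\frac12q_{jj}$ for all $j$. We claim that
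\begin{equation}\label{eq: dp}
\ell(y')\ge h+\ell(y'+hw)\qquad\text{if }\|y'-y\|<\delta/2\text{ and }0<h\|w\|<\delta/4 .
\end{equation}
Take an $(i,\delta)$-path $\gamma$ with $\gamma(0)>y'+hw$. Choose $\eta\in(0,\delta/4)$ such that $\gamma(0)>y'+\eta\one+hw$. The segment $s\mapsto y'+\eta\one+sw$, $0\le s\le h$, stays within distance $\delta$ of $y$. So $q$ belongs to $\A^\delta$ along it, and it is an $(i,\delta)$-path. Join its endpoint to $\gamma(0)$ by a fast segment, and continue with $\gamma$. This proves \eqref{eq: dp}.

\step{Step 2: The second order inequality.} We show that
\begin{equation}\label{eq: super}
\cL_qU(y)\le-1/t\qquad\text{if }U(y)<\theta\text{ and }q\in\A(y).
\end{equation}
If $\ell(y-\delta\one)\ge\Lambda$, then $W(y-z)=1$ for $z\ge\delta\one$, so $U(y)\ge\theta$. Hence $U(y)<\theta$ implies $\ell(y')<\Lambda$ for all $y'\ge y-\delta\one$. By \eqref{eq: dp},
\[
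W(y')-W(y'+hw)\ge h/\Lambda\qquad\text{for }\|y'-y\|<\delta/2 .
\]
The left side is nonnegative for all other $y'$. Integrate against $k(y-y')\,dy'$, divide by $h$, and let $h\downarrow0$. This gives $p(y)\cdot w\ge a/\Lambda=2/t$. Letting $w_j\downarrow\frac12q_{jj}$, we get $\sum_jq_{jj}p_j\ge4/t$. Now \eqref{eq: super} follows from Lemma \ref{lem: smooth}.

\step{Step 3: The strategy.} For $\xi\in(0,\infty)^{d+1}$ put
\[
G(\xi):=\xi_i\,U\big((\log(\xi_i/\xi_j))_{j\ne i}\big).
\]
This function is homogeneous of degree one. It is nondecreasing in each variable, because $\partial_jG=\xi_ip_j/\xi_j\ge0$ for $j\ne i$ and $\partial_iG=U-\sum_jp_j\ge U/2$. It is concave, because $\cL_qU\le0$ for all $q\in\mathbb S_+$.

Let $X$ be an $\A$-market, $R:=y^i(X)$ and $q_s:=A_ic_sA_i'$. Writing $G(X)$ for $G(X^0,\dots,X^d)$, It\^o's formula reads
\[
dG(X_s)=\sum_{j=0}^d\partial_jG(X_s)\,dX^j_s-X^i_s\,d\Gamma_s,\qquad\Gamma_s:=-\int_0^s\cL_{q_u}U(R_u)\,du\ge0 .
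\]
Hold $\partial_jG(X_s)$ shares of each asset $j$, and a further $\Gamma_s$ shares of asset $i$. By Euler's identity the wealth is $X^i_s(U(R_s)+\Gamma_s)$. By the last display the strategy is self-financing, and it is long-only.

Let $\tau$ be the first time at which $U(R)+\Gamma\ge\theta$. Before $\tau$ we have $U(R)<\theta$, so $\dot\Gamma\ge1/t$ by \eqref{eq: super}. As $\theta<1$, it follows that $\tau\le t$. At time $\tau$, put all wealth into asset $i$. Dividing all positions by $\theta$ gives the required rule. In a model its wealth is a nonnegative local martingale, which proves \eqref{eq: mean}.
\end{proof}

Suppose now that (H3) holds, and take $\delta=1$. By \eqref{eq: harnack}, $\ell_i^1(y-z)\le K^{2+\|z\|}\ell_i(y)$. Put $\alpha:=\epsilon/(2\log K)\in(0,1)$. Since $\|z\|\le\sum_j|z_j|$, the function $K^{\alpha\|z\|}k(z)$ is integrable. From $\min\{1,r\}\le r^\alpha$ we conclude that
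\begin{equation}\label{eq: decay}
\pi(t,y)\le C(d,K)\,\big(\ell_i(y)/t\big)^\alpha .
\end{equation}

\section{Construction of martingales from infinite lifetimes}\label{sec: mart}

We first work in an auxiliary time $s$, in which all components are martingales. Real time is then introduced as the clock in which the volatility bound holds. The task is to make this clock run to infinity under each relevant num\'eraire.

\subsection{Following a path}

Under num\'eraire $i$, raising the variance of an exchange rate raises its drift. So a coordinate which lags behind a given path can be made to catch up.

\begin{lem}\label{lem: track}
For every $r>0$ there is $p=p(r,d)\in(0,1]$, with $p\to1$ as $r\to\infty$, such that the following holds. Let (H1) and (H2) hold, and let $\gamma$ be an $(i,\delta)$-path of duration $L$ with $\gamma(0)=y^i(x)$. Then there are a martingale price process $(X_s)_{s\in[0,1]}$ started at $x$, and an adapted clock $\tau_s=\int_0^s\dot\tau_u\,du<\infty$ with $\dot\tau>0$, such that:
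\begin{enumerate}
\item[(a)] for almost every $s$, the matrix $c_s/\dot\tau_s$ is positive definite, is diagonal in chart $i$, and belongs to $\A^{\delta+r}(X_s)$;
\item[(b)] under $d\Q:=(X^i_1/x_i)\,d\prob$, we have $\Q\big(\tau_1\ge pL/(4d)\big)\ge p/(2-p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi(z):=2-\tanh z\in(1,3)$, and consider the scalar diffusion
\begin{equation}\label{eq: scalar}
dH_u=-\tfrac12\tanh(H_u)\,du+\sqrt{\phi(H_u)}\,dB_u,\qquad H_0=0 .
\end{equation}
Its speed density $\phi(z)^{-1}\exp(-\int_0^z\tanh/\phi)$ is integrable. So the law of $H_u$ converges, as $u\to\infty$, to a law with positive density. Also $\prob(|H_u|<r/2)$ is positive and continuous in $u$. Hence
\[
p:=\inf_{u\ge0}\prob(|H_u|<r/2)^d>0 .
\]
The laws of $H_u$, $u\ge0$, are tight, so $p\to1$ as $r\to\infty$.

Put $\hat\gamma(s):=\gamma(Ls)$. Let $X$ solve $dX_s=\diag(X_s)A_i^{-1}q_s^{1/2}\,dB_s$ with $X_0=x$, where
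\[
q_s:=\diag\big(\phi(D^j_s)\,\hat\gamma_j'(s)\big),\qquad D_s:=y^i(X_s)-\hat\gamma(s).
\]
In the variable $\log X$ the coefficients are bounded and Lipschitz. So there is a unique strong solution, and its components are martingales. Define
\[
\dot\tau_s:=\frac{L}{2d}\ \text{ if }\|D_s\|<r,\qquad\dot\tau_s:=\frac{\lambda_{\min}(c_s)}{\lambda(X_s)}\ \text{ otherwise},
\]
where $\lambda_{\min}$ is the smallest eigenvalue. In the second case $c_s/\dot\tau_s\succeq\lambda(X_s)I$, so this matrix belongs to $\A(X_s)$. In the first case, let $q^0\in\A^\delta(\gamma(Ls))$ be given by \eqref{eq: path}. By \eqref{eq: diag},
\[
q_s/\dot\tau_s\succeq2d\,\diag\big(\dot\gamma_j(Ls)\big)\succeq q^0\in\A^{\delta+r}(X_s).
\]
This proves (a).

By Girsanov's theorem, there is a $\Q$-Brownian motion $\widetilde B$ such that
\[
dD^j_s=\big(\tfrac12\phi(D^j_s)-1\big)\hat\gamma_j'(s)\,ds+\sqrt{\phi(D^j_s)\hat\gamma'_j(s)}\,d\widetilde B^j_s,\qquad D^j_0=0 .
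\]
So under $\Q$ the coordinates of $D$ are independent copies of \eqref{eq: scalar}, run with deterministic clocks. Therefore $\Q(\|D_s\|<r)\ge p$ for all $s$. The variable $S:=\int_0^1\indic_{\{\|D_s\|<r\}}\,ds$ lies in $[0,1]$ and has mean at least $p$. Markov's inequality applied to $1-S$ gives $\Q(S\ge p/2)\ge p/(2-p)$. Since $\tau_1\ge LS/(2d)$, this proves (b).
\end{proof}

To deal with several num\'eraires at once, we serve them in rotation.

\begin{prop}\label{prop: model}
Let (H1) and (H2) hold, let $0\in\mathcal I$, and suppose that $\ell_i^\delta\equiv\infty$ for $i\in\mathcal I$. For every $r>0$ and $x\in O$, there is an $\A^{\delta+r}$-model started at $x$ in which $X^i$ is a martingale for all $i\in\mathcal I$. At almost every time its covariance rate is positive definite and diagonal in some chart.
\end{prop}

\begin{proof}
Let $(i_n)_{n\ge0}$ run periodically through $\mathcal I$. On the auxiliary time interval $[n,n+1]$, apply Lemma \ref{lem: track} from the current position $X_n$, with an $(i_n,\delta)$-path of duration at least $4d/p$. This path can be chosen measurably in $X_n$. Indeed, fix in advance one path above each point of $\mathbb Z^d$, use the one attached to $\lceil y^{i_n}(X_n)\rceil$, and precede it by a fast segment.

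We obtain an $O$-valued martingale $(X_s)_{s\ge0}$ and a continuous, strictly increasing clock $\tau$. For $i\in\mathcal I$ let $d\Q^i_n:=(X^i_n/x_i)\,d\prob$. Under $\Q^i_n$, each stage $n'<n$ with $i_{n'}=i$ adds at least $1$ to the clock with conditional probability at least $p/(2-p)$. Hence
\begin{equation}\label{eq: clock}
\lim_{n\to\infty}\Q^i_n(\tau_n\ge t)=1\qquad\text{for all }t>0\text{ and }i\in\mathcal I .
\end{equation}
Taking $i=0$ shows that $\tau_\infty=\infty$ almost surely. So the inverse $s(t)$ of $\tau$ is finite and continuous. The process $X_{s(t)}$ is a local martingale in the time-changed filtration, and its covariance rate $c/\dot\tau$ has the stated properties by Lemma \ref{lem: track}(a). Finally, optional sampling and \eqref{eq: clock} give
\[
\E[X^i_{s(t)}]\ge\E\big[X^i_n\,\indic_{\{s(t)\le n\}}\big]=x_i\,\Q^i_n(\tau_n\ge t)\longrightarrow x_i .
\]
A nonnegative local martingale with constant mean is a martingale.
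\end{proof}

\subsection{Passing to a smooth diffusion}

\begin{prop}\label{prop: markov}
Under the assumptions of Proposition \ref{prop: model}, for every $r>0$ there is an $\A^{\delta+2r}$-diffusion with smooth coefficient in which $X^i$ is a martingale for all $i\in\mathcal I$. At every $x$, its covariance rate dominates an element of $\A^{\delta+2r}(x)$ which is diagonal in some chart.
\end{prop}

\begin{proof}
We work in the variable $z=\log x$. Choose $X_0$ at random from a countable dense subset of $O$, charging every point and with $\E|X_0|<\infty$. From $X_0$ run the model of Proposition \ref{prop: model}, and put $\Xi:=\log X$.

\step{Step 1: An occupation estimate.} For a bounded interval $J$, let $\psi$ be a primitive of $z\mapsto-2\int_z^\infty e^{z-u}\indic_J(u)\,du$. Then $\psi''-\psi'=2\indic_J$ almost everywhere, and the oscillation of $\psi$ is $2|J|$. Since $\Xi^j+\frac12\langle\Xi^j\rangle$ is a local martingale, so is $\psi(\Xi^j)-\int\indic_J(\Xi^j)\,d\langle\Xi^j\rangle$. Hence, for every stopping time $\tau$,
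\begin{equation}\label{eq: occ}
\E\Big[\int_\tau^\infty e^{-t}\,\indic_J(\Xi^j_t)\,(c_t)_{jj}\,dt\Big]\le2|J|\;\E[e^{-\tau}] .
\end{equation}

\step{Step 2: The coefficient.} Let $\kappa$ be a smooth probability density which is positive exactly on $\{\|u\|<r\}$. Define $\nu(z):=\E[\kappa(z-\Xi_0)]$ and
\[
m(z):=\E\int_0^\infty e^{-t}\kappa(z-\Xi_t)\,dt,\qquad \bar c(z):=\frac1{m(z)}\,\E\int_0^\infty e^{-t}\kappa(z-\Xi_t)\,c_t\,dt .
\]
The functions $\nu$ and $m$ are positive smooth probability densities. By \eqref{eq: occ}, $\bar c$ is finite and smooth.

The matrix $\bar c(z)$ is an average of positive definite matrices which belong to $\A^{\delta+2r}(e^z)$ and are diagonal in some chart. The mean of an integrable random vector lies in the convex hull of its values. By Carath\'eodory's theorem, $\bar c(z)$ is thus a convex combination of at most $N:=1+d(d+1)/2$ such matrices. One weight is at least $1/N$, so $N\bar c(z)$ dominates one of them.

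Multiplying the covariance by $N$ is a linear change of time. It therefore suffices to show that the diffusion with generator
\[
\bar L:=\frac12\sum_{j,l}\bar c_{jl}\,\partial_{jl}-\frac12\sum_j\bar c_{jj}\,\partial_j
\]
does not explode, and that $e^{z_i}$ is a martingale along it for $i\in\mathcal I\setminus\{0\}$.

\step{Step 3: The resolvent.} Apply It\^o's formula to $e^{-t}\varphi(\Xi_t+u)$ and integrate against $\kappa(u)\,du$. The stochastic integral is square integrable by \eqref{eq: occ}. We obtain
\begin{equation}\label{eq: fp}
\int(\varphi-\bar L\varphi)\,m\,dz=\int\varphi\,\nu\,dz,\qquad\varphi\in C_c^\infty(\R^d).
\end{equation}
Let $\mathcal R$ be the $1$-resolvent of the $\bar L$-diffusion, killed at explosion. We claim that
\begin{equation}\label{eq: res}
\int F\,m\,dz=\int\mathcal RF\;\nu\,dz\qquad\text{for all Borel }F\ge0 .
\end{equation}

Write $\mathcal E(u,w):=\frac12\nabla u'\,\bar c\,\nabla w$ and $\mathcal E(u):=\mathcal E(u,u)$. Put $\chi_n(z):=\prod_j\eta(|z_j|-n)$, where $\eta:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then
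\[
|\bar L\chi_n|+\mathcal E(\chi_n)\le C\sum_j\bar c_{jj}\,\indic_{\{n\le|z_j|\le n+1\}} .
\]
Let $\tau_n$ be the first time at which $\max_j|\Xi^j|\ge n-r$. Since $\Xi$ does not explode, $\tau_n\to\infty$. By \eqref{eq: occ},
\begin{equation}\label{eq: cut}
\int\big(|\bar L\chi_n|+\mathcal E(\chi_n)\big)\,m\,dz\le C\,\E[e^{-\tau_n}]\longrightarrow0 .
\end{equation}

It is enough to prove \eqref{eq: res} for $F\in C_c^\infty$. Then $u:=\mathcal RF$ is bounded and smooth, and $u-\bar Lu=F$. We have
\[
\bar L(\chi_n^2u^2)=2\chi_n^2\big(u\bar Lu+\mathcal E(u)\big)+2u^2\big(\chi_n\bar L\chi_n+\mathcal E(\chi_n)\big)+8\chi_nu\,\mathcal E(\chi_n,u).
\]
The last term is at least $-\chi_n^2\mathcal E(u)-16u^2\mathcal E(\chi_n)$. So \eqref{eq: fp} with $\varphi=\chi_n^2u^2$, together with \eqref{eq: cut}, gives $\int\mathcal E(u)\,m\,dz<\infty$. Next, \eqref{eq: fp} with $\varphi=\chi_nu$ reads
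\[
\int\big(\chi_nF-u\bar L\chi_n-2\mathcal E(\chi_n,u)\big)\,m\,dz=\int\chi_nu\,\nu\,dz .
\]
Letting $n\to\infty$ and using \eqref{eq: cut} and the Cauchy--Schwarz inequality, we get \eqref{eq: res}.

\step{Step 4: Conclusion.} Let $F=1$, or $F(z)=e^{z_i}$ with $i\in\mathcal I\setminus\{0\}$. Since $X^i$ is a martingale, $\int Fm\,dz=\int F\nu\,dz<\infty$. Since $\bar LF=0$, we have $\mathcal RF\le F$. By \eqref{eq: res} and $\nu>0$, it follows that $\mathcal RF=F$ almost everywhere. Interior elliptic estimates show that $\mathcal RF$ is continuous, so equality holds everywhere. For $F=1$ this is non-explosion. For $F=e^{z_i}$ it says that the nonincreasing mean of the $i$-th price is constant.
\end{proof}

\section{Proofs of the main results}\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Suppose that $\ell_i^\delta(y^*)<\infty$ in chart $i$. By monotonicity, $\ell_i^\delta$ is finite above $y^*$. Dominated convergence gives
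\[
\lim_{t\to\infty}\pi(t,y)\le\frac1\theta\int_{\R^d\setminus\{z\le y-y^*\}}k(z)\,dz .
\]
The right side is less than $1$ when all coordinates of $y$ are large. Now (i) follows from \eqref{eq: mean}. Part (ii) is Proposition \ref{prop: markov} with $r=(\delta'-\delta)/2$.

For the last statement, the ``if'' part follows from (ii). Conversely, suppose that there is a martingale $\A^{\delta/2}$-diffusion. Apply (i) to the bound $\A^{\delta/2}$, thickened by $\delta/2$. This gives $\ell_i^\delta\equiv\infty$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: regular}]
Part (ii) follows from \eqref{eq: mean} and \eqref{eq: decay}. For $i=0$, the same inequalities show that no model exists when $\ell_0<\infty$.

Now let $\ell_0=\infty$. Apply Proposition \ref{prop: markov} with $\delta=0$, $r=1/2$ and $\mathcal I=\{i:\ell_i=\infty\}$. Multiply the resulting covariance by $dK$. This is a linear change of time, and by \eqref{eq: unthicken} it produces an $\A$-diffusion. This proves (iii) and completes (i).
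\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: monotone}]
The comparison theorem applies to $\dot y=b(y)$, because $b$ is monotone. A global solution tends to $+\infty$ in every coordinate, so it eventually dominates any initial point. Hence either all solutions are global or none is.

Suppose that they blow up. Then $X$ is a model for the bound $\A(x):=\{c:v_{ij}(c)\ge b_j(y^i(x))/K\text{ for }j\ne i\}$, which satisfies (H1) and (H2). Every $(i,1)$-path satisfies $\dot\gamma\ge b(\gamma-\one)/(2K)$. By comparison, $\ell_i^1$ is finite everywhere. So $\pi(t,\cdot)\to0$ as $t\to\infty$, and $\E[X^i_t]\to0$ by \eqref{eq: mean}.

Suppose that they are global, and fix $t>0$. Let $R:=y^i(X)$, let $\sigma_n$ be the exit time of $R$ from $(-n,n)^d$, and put $d\Q_n:=(X^i_{t\wedge\sigma_n}/x_i)\,d\prob$. Up to time $t\wedge\sigma_n$,
\[
R^j=R^j_0+\tfrac12V^j+M^j,\qquad V^j:=\int_0^\cdot v_{ij}(c_s)\,ds,
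\]
where $M^j$ is a $\Q_n$-local martingale with bracket $V^j$. Let $\beta>0$. By the exponential martingale inequality, with $\Q_n$-probability at least $1-2de^{-\beta}$ we have $|M^j|\le\beta+\frac12V^j$ on $[0,t\wedge\sigma_n]$ for all $j$. On this event,
\[
R_0-\beta\one\le R\le\bar R:=R_0+\beta\one+V,\qquad\text{and}\qquad \frac{d}{ds}\bar R\le Kb(\bar R).
\]
By comparison, $R$ stays in a compact set which does not depend on $n$. So $\sigma_n>t$ on this event when $n$ is large. Therefore
\[
\E[X^i_t]\ge\liminf_n x_i\,\Q_n(\sigma_n>t)\ge x_i(1-2de^{-\beta}).
\]
It remains to let $\beta\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: pde}]
Put $h(x):=1+x_1+\dots+x_d$ and $\cL:=\frac12Tr(\sigma\sigma'\nabla^2)$. We use two results of \cite{Xing}, whose hypotheses on $f$, $g$ and $\sigma$ hold here. First, if $X$ is a strict local martingale on every horizon from every starting point, then the conclusions of (i) hold \cite[Theorems 1.4 and 1.14]{Xing}. Second, \eqref{pde} has at most one nonnegative viscosity solution of at most linear growth if there is a positive $\Psi\in C^2(O)$ such that $\cL\Psi\le\Psi$, and $\Psi/h\to\infty$ as $x$ leaves the compact subsets of $O$ \cite[Theorem 1.16]{Xing}. Part (i) thus follows from Theorem \ref{thm: regular}(ii).

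For (ii), take the diffusion of Theorem \ref{thm: regular}(iii). We obtain $\Psi$ by the usual converse to Khasminskii's test. Let $O_n$ be smooth relatively compact domains increasing to $O$, with exit times $\tau_n$. Put $w_n(x):=\E_x[e^{-\tau_n}h(X_{\tau_n})]$, so that $\cL w_n=w_n$ in $O_n$ and $w_n=h$ on $\partial O_n$. Since $h(X)$ is a martingale,
\[
w_n(x)\le\E_x\big[h(X_t)\indic_{\{\tau_n\le t\}}\big]+e^{-t}h(x)\qquad\text{for all }t .
\]
So $w_n\to0$ pointwise, and then locally in $C^2$ by interior estimates. Let $\varphi$ be smooth and concave, with $\varphi(u)=u$ for $u\le1/4$ and $\varphi(u)=1/2$ for $u\ge3/4$. Define $\psi_n:=h\,\varphi(w_n/h)$ in $O_n$, and $\psi_n:=h/2$ elsewhere. Then $\psi_n\in C^2(O)$. Since $\cL h=0$ and $\varphi$ is concave, $\cL\psi_n\le\varphi'(w_n/h)\,w_n\le\psi_n$ in $O_n$. For a sufficiently sparse subsequence, $\Psi:=h+\sum_k\psi_{n_k}$ converges locally in $C^2$ and has the required properties.
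\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: arbitrage}]
Suppose that all lifetimes are infinite. In the diffusion of Theorem \ref{thm: regular}(iii), the market portfolio is a martingale and every wealth process is a supermartingale. So there is no relative arbitrage on any horizon.

Suppose that $\ell_i<\infty$. By \eqref{eq: decay}, $\pi(t,y^i(x))\le1/M$ for $t=C\ell_i(x)$ and $C$ large. Proposition \ref{prop: hedge} then gives (i). Replacing the share of asset $i$ in the market portfolio by this rule gives a strong relative arbitrage.

For (ii), choose an integer $r$ such that $p/(2-p)>1/M$. Apply Lemma \ref{lem: track} to an $(i,0)$-path from $y^i(x)$ of duration $L\ge\ell_i(x)/2$. Work under $\Q$, and use $\tau/(dK^r)$ as real time. By \eqref{eq: unthicken}, the bound $\A$ holds until time $\zeta:=\tau_1/(dK^r)$. After $\zeta$, let $\log X$ be a standard Ornstein--Uhlenbeck process, time-changed to have covariance rate $\lambda(X)I$. By recurrence this continuation exists for all time, and we obtain an $\A$-market.

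Up to $\zeta$ the ratios $X^j/X^i$ are $\Q$-local martingales. So any wealth process, measured in shares of asset $i$ and stopped at $\zeta$, is a supermartingale. If it starts from $1$ and is almost surely at least $M$ at time $t$, then $1\ge M\,\Q(\zeta\ge t)$. By Lemma \ref{lem: track}(b), this is impossible for $t\le p\,\ell_i(x)/(8d^2K^r)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKX} E.~Bayraktar, C.~Kardaras, and H.~Xing, \emph{Valuation equations for stochastic volatility models}, SIAM J. Financial Math., 3 (2012).

\bibitem{BX10} E.~Bayraktar and H.~Xing, \emph{On the uniqueness of classical solutions of Cauchy problems}, Proc. Amer. Math. Soc., 138 (2010).

\bibitem{BX26} E.~Bayraktar and H.~Xing, \emph{Necessary and sufficient conditions for the martingale property of stochastic exponentials driven by multi-dimensional diffusions}, arXiv:2611.07083.

\bibitem{CFR} P.~Carr, T.~Fisher, and J.~Ruf, \emph{On the hedging of options on exploding exchange rates}, Finance Stoch., 18 (2014).

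\bibitem{CG} D.~Criens and K.~Glau, \emph{Absolute continuity of semimartingales}, Electron. J. Probab., 23 (2018).

\bibitem{DS} F.~Delbaen and H.~Shirakawa, \emph{No arbitrage condition for positive diffusion price processes}, Asia-Pacific Financial Markets, 9 (2002).

\bibitem{FK10} D.~Fernholz and I.~Karatzas, \emph{On optimal arbitrage}, Ann. Appl. Probab., 20 (2010).

\bibitem{FK11} D.~Fernholz and I.~Karatzas, \emph{Optimal arbitrage under model uncertainty}, Ann. Appl. Probab., 21 (2011).

\bibitem{Fer} E.\,R.~Fernholz, \emph{Stochastic Portfolio Theory}, Springer, 2002.

\bibitem{FK05} E.\,R.~Fernholz and I.~Karatzas, \emph{Relative arbitrage in volatility-stabilized markets}, Ann. Finance, 1 (2005).

\bibitem{FKR} E.\,R.~Fernholz, I.~Karatzas, and J.~Ruf, \emph{Volatility and arbitrage}, Ann. Appl. Probab., 28 (2018).

\bibitem{Gyo} I.~Gy\"ongy, \emph{Mimicking the one-dimensional marginal distributions of processes having an It\^o differential}, Probab. Theory Related Fields, 71 (1986).

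\bibitem{KR} I.~Karatzas and J.~Ruf, \emph{Trading strategies generated by Lyapunov functions}, Finance Stoch., 21 (2017).

\bibitem{Kha} R.\,Z.~Khasminskii, \emph{Ergodic properties of recurrent diffusion processes and stabilization of the solution to the Cauchy problem for parabolic equations}, Theory Probab. Appl., 5 (1960).

\bibitem{Kry} N.\,V.~Krylov, \emph{On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients}, Probab. Theory Related Fields, 117 (2000).

\bibitem{KS} T.\,G.~Kurtz and R.\,H.~Stockbridge, \emph{Existence of Markov controls and characterization of optimal Markov controls}, SIAM J. Control Optim., 36 (1998).

\bibitem{LSS} J.-H.~Lai, M.~Shkolnikov, and H.\,M.~Soner, \emph{Relative arbitrage problem under eigenvalue lower bounds}, arXiv:2512.17702.

\bibitem{LR} M.~Larsson and J.~Ruf, \emph{Relative arbitrage: sharp time horizons and motion by curvature}, Math. Finance, 31 (2021).

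\bibitem{LPV} J.\,A.~Le\'on, L.~Peralta Hern\'andez, and J.~Villa-Morales, \emph{On the distribution of explosion time of stochastic differential equations}, arXiv:1305.2870.

\bibitem{MU} A.~Mijatovi\'c and M.~Urusov, \emph{On the martingale property of certain local martingales}, Probab. Theory Related Fields, 152 (2012).

\bibitem{Sin} C.\,A.~Sin, \emph{Complications with stochastic volatility models}, Adv. in Appl. Probab., 30 (1998).

\bibitem{Xing} H.~Xing, \emph{On backward stochastic differential equations and strict local martingales}, Stochastic Process. Appl., 122 (2012). Theorem numbers refer to the arXiv version of December 2011.

\end{thebibliography}

\end{document}
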